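\documentclass[11pt,intlimits]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\lap}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\closure}[1]{\overline{#1}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Type II singularities in the combustion problem]
{Type II singularities for the heat equation with a combustion boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

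\begin{abstract}
We consider the first singularity of a solution of $f_t=\lap f$ with the free-boundary conditions $f=0$ and $|Df|=1$. We prove that there are smooth, compactly supported initial data in the plane for which the speed of the free-boundary, and hence $D^2f$, is not bounded by any multiple of the self-similar rate $(T-t)^{-1/2}$. This answers a question of Liu, Munoz and Zhao. The main step is to show that planar self-similar solutions which decrease in time are concave.
\end{abstract}

\maketitle

\section{Introduction}\label{s-introduction}
Let $f_0$ be a non-negative function on $\R^n$ whose positive set is $\Om_0$. The combustion problem, also called the parabolic Bernoulli problem, asks for a function $f\ge0$ with
\begin{equation}\label{P}\tag{P}
\begin{cases}
f_t=\lap f &\text{in }\Om_t=\{f(\cdot,t)>0\},\\
f=0\text{ and }|Df|=1 &\text{on }\partial\Om_t,\\
f(\cdot,0)=f_0.
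\end{cases}
\end{equation}
The free-boundary $\partial\Om_t$ models a flame front, and its normal speed is $|f_t|$. Suppose that $f$ is smooth up to a first singular time $T$. The solution is of \emph{Type I} if
\begin{equation}\label{typeI}
\sup_{0<t<T}\ \sup_{\Om_t}\ \sqrt{T-t}\;|D^2f|<\infty ,
\end{equation}
and of \emph{Type II} otherwise. The rate in \eqref{typeI} is that of the self-similar solutions $\si F(x/\si)$. Here and below,
\[
\si=\si(t)=\sqrt{2(T-t)},
\]
and the \emph{profile} $F$, with positive set $O$, solves
\begin{equation}\label{S}\tag{S}
\begin{cases}
\lap F-y\cdot DF+F=0&\text{in }O,\\
F=0\text{ and }|DF|=1&\text{on }\partial O.
\end{cases}
\end{equation}

Caffarelli and V\'azquez \cite{CV} constructed weak solutions of \eqref{P} for data with $\lap f_0\le0$, and they found the profile supported in a ball. Radial solutions were analyzed by Galaktionov, Hulshof and V\'azquez \cite{GHV}, and a monotonicity formula was proved by Weiss \cite{Weiss}. Concave solutions stay concave and smooth until they vanish. This is due to Daskalopoulos and Lee \cite{DL} and Petrosyan \cite{Petrosyan}, and it was extended to the $p$-Laplacian by To \cite{To}. The work closest to ours is that of Liu, Munoz and Zhao \cite{LMZ}. They proved that Type I singularities are modelled on solutions of \eqref{S}, and they classified the radial profiles. They left open whether a classical solution can develop a singularity which is not of Type I, and they mentioned a degenerate pinching as one possible mechanism.

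We show that such singularities occur, even in the class $\lap f_0\le0$. Call $f_0$ \emph{admissible} if $\Om_0\subset\R^2$ is a smooth Jordan domain, $f_0\in C^\infty(\closure{\Om_0})$, and
\[
f_0>0,\ \ \lap f_0\le0\quad\text{in }\Om_0,\qquad f_0=0,\ \ |Df_0|=1\quad\text{on }\partial\Om_0 .
\]
The corresponding solution has bounded gradient and decreases in time, and $T$ is finite. We say that the solution \emph{vanishes} if $f(\cdot,t)\to0$ as $t\to T$.

\begin{theorem}\label{main}
There is an admissible $f_0$ whose solution satisfies
\begin{equation}\label{speed}
\limsup_{t\to T}\ \sqrt{T-t}\;\max_{\partial\Om_t}|f_t|=\infty .
\end{equation}
In particular, this solution is of Type II. Such an $f_0$ lies on every continuous path of admissible data which joins a datum whose solution vanishes to one whose solution does not.
\end{theorem}

By compactness, there is a point in every neighborhood of which \eqref{typeI} fails. This is a singular point which is not of Type I in the local sense of \cite{LMZ}. Adding variables on which $f$ does not depend gives such points in every dimension $n\ge2$. We do not determine the exact blow-up rate.

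The proof rests on the following description of the profiles, in which no convexity or symmetry is assumed.

\begin{theorem}\label{profiles}
Let $O\subset\R^2$ be a connected open set with smooth boundary. Let $F\in C^\infty(\closure O)$ be positive in $O$ and solve \eqref{S}, with $D^2F$ bounded and $\lap F\le0$. Then one of the following holds.
\begin{enumerate}
\item $F=(y\cdot e)_+$ for a unit vector $e$.
\item $O$ is a strip $\{|y\cdot e|<R\}$, and $F$ is a fixed even function of $y\cdot e$. Here $R\in[1,\sqrt2\,]$ is a universal constant.
\item $O$ is bounded and convex, and $D^2F$ is negative definite on $\closure O$.
\end{enumerate}
\end{theorem}

We do not need to know whether $O$ is a disk in the third case, and we do not address that question.

For mean curvature flow, the corresponding theorem is due to Huisken \cite{Huisken} and to Colding and Minicozzi \cite{CM}, who apply the maximum principle, pointwise or in integral form, to a quotient of curvatures. For \eqref{S} the analogous quotient is the least eigenvalue $m$ of $D^2F/\lap F$. Our starting point is the idea behind Lemma 5.1 of \cite{To}: two tangential derivatives of the condition $|Df|=1$ give the normal derivative of the tangential second derivative of $f$. In \cite{To} this is used at a point where concavity is about to be lost. We use it where concavity already fails. There it gives the normal derivative of $m$ the wrong sign for the maximum principle. However, the formula is exact, and it leads to the function
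\begin{equation}\label{Z}
Z=\frac1{2m}+\log\frac{|m|}{|\lap F|}+\frac{|y|^2}4 .
\end{equation}
On the set $\{m<0\}$ the function $e^Z$ turns out to be a strict subsolution of a Neumann problem, and this forces the set to be empty. A combination of an inverse eigenvalue with $|y|^2$ was used for a different equation by Brendle, Choi and Daskalopoulos \cite{BCD}.

The idea of looking for a Type II singularity at the threshold between vanishing and pinching goes back to Hamilton. It was carried out for rotationally symmetric mean curvature flow by Altschuler, Angenent and Giga \cite{AAG}, and for Ricci flow by Gu and Zhu \cite{GZ}; see also \cite{AV}. In our argument Theorem \ref{profiles} takes the place of symmetry.

Sections \ref{s-solution}, \ref{s-identities} and \ref{s-regularity} contain the local theory, the boundary identities and the estimates for higher derivatives. In section \ref{s-concave} we check that a solution which becomes strictly concave vanishes. Theorem \ref{profiles} is proved in section \ref{s-profiles}. In section \ref{s-pinching} we give a criterion for a neck to pinch before the solution vanishes. Sections \ref{s-blowup} and \ref{s-alternative} show that a Type I solution either becomes strictly concave or meets this criterion. In section \ref{s-speed} we bound $D^2f$ by the speed, and in section \ref{s-existence} we prove Theorem \ref{main}.

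\section{Solutions and Short-time Existence}\label{s-solution}
From now on $n=2$. By a solution on $[0,T)$ we mean a solution of \eqref{P} on a family of Jordan domains $\Om_t$ such that $f$ and $\partial\Om_t$ are smooth for $t>0$ and of class $C^{2+\al,1+\al/2}$ up to $t=0$. Smoothness of $f$ is meant up to the free-boundary from inside, and $f$ is extended by zero.

Two admissible data $f_0,\tilde f_0$ are close if $\tilde\Om_0=\Psi(\Om_0)$ for a diffeomorphism $\Psi$ which is $C^3$-close to the identity, and $\tilde f_0\circ\Psi$ is $C^3$-close to $f_0$. Closeness in $C^2$ is defined in the same way. We use the following standard result.

\begin{lemma}\label{short-time}
For each admissible $f_0$ there is a unique solution on a maximal interval $[0,T)$, $T>0$. If $t<T$ and $\tilde f_0\to f_0$, then the solution with datum $\tilde f_0$ eventually exists beyond the time $t$, and $\tilde f(\cdot,t)\to f(\cdot,t)$ in $C^2$.
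\end{lemma}

Indeed, write the graph of $f$ over the initial graph along a transversal vector field which is horizontal near the boundary. This turns \eqref{P} into a quasilinear parabolic equation with an oblique boundary condition on a fixed domain; see \cite{DL} and \cite[Section 3]{To}. Such problems are locally well-posed in $C^{2+\al,1+\al/2}$ \cite[Section 8.5]{Lunardi}, and finitely many steps cover $[0,t]$.

Below, $f$ is always the maximal solution with an admissible datum, unless we say otherwise.

\section{Identities on the Free-Boundary}\label{s-identities}
We write
\[
A=-D^2f,\qquad w=\tr A=-f_t .
\]
On the free-boundary, $N=-Df$ is the outward unit normal, $\xi$ is a unit tangent, $\kappa$ is the curvature (positive for a disk) and $a=A(N,N)$. In expressions such as $\partial_NA_{\xi\xi}$ the vectors are frozen, so that these are third derivatives of $-f$.

\begin{lemma}\label{identities}
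For $t>0$ the free-boundary moves with velocity $-wN$, and on it
\begin{gather}
A\xi=\kappa\xi,\qquad AN=aN,\qquad w=a+\kappa,\label{id0}\\
\partial_NA_{\xi\xi}=\kappa(a-\kappa),\qquad \partial_Nw=aw,\qquad \partial_NA_{NN}=a^2+\kappa^2 .\label{id1}
\end{gather}
\end{lemma}

\begin{proof}
The velocity is found by differentiating $f=0$ in time. Differentiating $-Df=N$ along $\partial\Om_t$ gives $A\xi=\kappa\xi$, and \eqref{id0} follows. Differentiating $A(\xi,N)=0$ along $\partial\Om_t$ gives
\[
\partial_\xi A_{\xi N}-\kappa a+\kappa^2=0,
\]
which is the first identity in \eqref{id1}. Along a boundary trajectory the derivative of $-Df$ is $Dw-wAN$. It is orthogonal to $N$ because $|Df|=1$, and this is the second identity. The third is the difference of the first two.
\end{proof}

\begin{lemma}\label{rece}
We have $|Df|\le L:=\max|Df_0|$, and $w>0$ on $\closure{\Om_t}$ for $t>0$. In particular $\closure{\Om_{t'}}\subset\Om_t$ for $t'>t$.
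\end{lemma}

\begin{proof}
The function $|Df|^2$ is a subsolution of the heat equation and equals $1$ on the free-boundary. The function $w$ solves the heat equation with $\partial_Nw=aw$. Initially $w\ge0$ and $\int w=|\partial\Om_0|>0$. The maximum principle and Hopf's Lemma give both claims.
\end{proof}

\section{Regularity near the Free-Boundary}\label{s-regularity}
In this section we show that the second derivatives control all higher ones.

\begin{lemma}\label{regularity}
If $t>\La^{-2}$ and $|D^2f|\le\La$ during the time interval $[t-\La^{-2},t]$, then $|D^kf|\le C_k\La^{k-1}$ on $\closure{\Om_t}$ for all $k\ge2$.
\end{lemma}

\begin{proof}
By scaling, let $\La=1$. The curvature and the speed of the free-boundary are then bounded. Take a point of $\partial\Om_t$ as the origin, with $Df=e_1$ there. For a small universal $c$ and for times in $(t-c^2,t]$, the arc of the free-boundary near this point is a graph over $|x_2|<c$. On a collar of width $4c$ on its inner side we have $f_1\ge1/2$. Hence $f>0$ on the collar, and no other arc enters it.

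We may therefore write $x_1=g(z,x_2,t)$, where $z=f\in[0,c]$. As in \cite[Section 6]{To}, $g$ solves a uniformly parabolic problem
\begin{equation}\label{hodograph}
g_t=b^{ij}(Dg)g_{ij},\qquad g_z=\sqrt{1+g_2^2}\quad\text{on }\{z=0\}.
\end{equation}
Since $g_t$ and $D^2g$ are bounded, $Dg$ is H\"older continuous. The difference quotients of $g$ in $x_2$ solve linear oblique problems with H\"older continuous leading and boundary coefficients and bounded drift. The $C^{1+\al}$ estimate for such problems \cite[Chapter IV]{Lieberman} bounds $g_2$ in $C^{1+\al}$. Now \eqref{hodograph} is a Neumann problem with $C^{1+\al}$ data, and repeated use of the Schauder estimates bounds all derivatives of $g$. Away from the free-boundary we apply interior estimates to the bounded caloric function $D^2f$.
\end{proof}

The collars give a compactness statement which we use several times. Consider a sequence of rescaled time-slices with uniform bounds on all derivatives of positive order, whose free-boundaries meet a fixed disk. A subsequence converges locally uniformly. The free-boundaries converge smoothly to a locally finite union of arcs, and the functions converge smoothly up to each arc from its inner side. Two limit arcs can meet only tangentially and with opposite normals. We call this \emph{smooth convergence}.

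For $t\in[T/2,T)$ put
\[
\La(t)=\max\Big\{\frac2{\sqrt T},\ \sup_{t'\le t}\,\sup_{\Om_{t'}}|D^2f|\Big\}.
\]
The finiteness of $T$ will follow from Lemma \ref{clearing}, which does not depend on this section or the next.

\begin{lemma}\label{rate}
There is $c>0$ such that $\La(t)\ge c/\si(t)$.
\end{lemma}

\begin{proof}
Suppose first that $\La$ is bounded. By Lemma \ref{regularity}, the parametrization $X(p,t)$ of $\partial\Om_t$ defined by $X_t=wDf$ converges smoothly to an immersed curve as $t\to T$. Suppose that $X(p,T)=X(q,T)$. The two trajectories join $X(p,t)$ to $X(q,t)$ by a path in $\closure{\Om_t}$ of length $O(T-t)$. So for $t$ near $T$ these points bound the same collar and lie on the same small graph, and it follows that $p=q$. Thus the limit curve is embedded. By the strong maximum principle $f(\cdot,T)$ is positive inside it. Hence $f(\cdot,T)$ is admissible and the solution extends, a contradiction.

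So $\La\to\infty$. Lemma \ref{regularity} gives $|\partial_tD^2f|\le C\La^3$. Since the domains decrease, $\La'\le C\La^3$ almost everywhere. Integrating from $t$ to $T$ we obtain $\La(t)^{-2}\le2C(T-t)$.
\end{proof}

\section{Concave Solutions}\label{s-concave}
We call $f(\cdot,t)$ \emph{strictly concave} if $A$ is positive definite on $\closure{\Om_t}$. The two lemmas of this section are essentially known \cite{DL,Petrosyan,To}, and we include short proofs. The first is the argument of \cite{To}.

\begin{lemma}\label{strict}
If $A\ge0$ for $t_0\le t\le t_1$, where $0<t_0<t_1<T$, then $f(\cdot,t_1)$ is strictly concave.
\end{lemma}

\begin{proof}
For each unit vector $e$ the function $A_{ee}$ is non-negative and caloric. It does not vanish identically at any time, since $f$ is not affine on a chord of $\Om_t$. Hence $A_{ee}>0$ in $\Om_t$ for $t_0<t\le t_1$. Suppose that $A_{ee}=0$ at a point of $\partial\Om_{t_1}$. By \eqref{id0} we may take $e=\xi$ or $e=N$. Hopf's Lemma gives $\partial_NA_{ee}<0$, while \eqref{id1} gives $\partial_NA_{ee}\ge0$ in both cases.
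\end{proof}

\begin{lemma}\label{vanish}
If $f(\cdot,t_0)$ is strictly concave for some $t_0\in[0,T)$, then the solution vanishes.
\end{lemma}

\begin{proof}
By continuity we may assume $t_0>0$. By Lemma \ref{strict} there is no first time at which strict concavity fails. Hence $|A|\le w$ and $|Df|\le1$ for $t\ge t_0$.

Suppose that $f(x_0,t)\ge2\de>0$ for some $x_0$ and all $t<T$. We adapt a device of Tso \cite{Tso}. Let
\[
v=f-(x-x_0)\cdot Df-\frac\de2\,(1+|Df|^2).
\]
This function is bounded, and $v\ge\de$ by concavity. Moreover $\partial_Nv=av$ and
\[
v_t-\lap v=-2w+\de|A|^2\ge w\Big(\frac{\de w}2-2\Big).
\]
So $q=w/v$ satisfies $\partial_Nq=0$, and $q_t\le\lap q+2D\log v\cdot Dq$ wherever $q\ge4/\de^2$. Therefore $q$, $w$ and $|A|$ are bounded, contrary to Lemma \ref{rate}.
\end{proof}

\section{Concavity of Self-similar Profiles}\label{s-profiles}
In this section we prove Theorem \ref{profiles}. Let $F$ be as in that theorem, and let $A=-D^2F$ and $w=\tr A\ge0$. Put $\LL=\lap-y\cdot D$. Differentiating \eqref{S} we find
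\begin{equation}\label{eqs}
w=F-y\cdot DF,\qquad Dw=Ay,\qquad \LL(DF)=0,\qquad \LL A=A,\qquad \LL w=w .
\end{equation}
On $\partial O$ this gives $w=y\cdot N$. The identities \eqref{id0} and \eqref{id1} hold for $F$: the tangential computation is unchanged, and $\partial_Nw=A(y,N)=aw$.

By the strong maximum principle and Hopf's Lemma, either $w\equiv0$ or $w>0$ on $\closure O$. If $w\equiv0$, then $\tr A=0$ and $Ay=0$, so that $A=0$. This is case (1). From now on $w>0$.

Let
\[
\omega=w^2e^{-|y|^2/2},\qquad \phi=\tfrac12\log\omega,\qquad \LL_\omega u=\omega^{-1}\divg(\omega Du)=\lap u+2D\phi\cdot Du .
\]
The matrix $M=A/w$ has trace one, and $\LL_\omega M=0$ by \eqref{eqs}. Let $m$ be its least eigenvalue, and let
\[
U=\{y\in\closure O: m<0\},\qquad b=1-2m .
\]
On $U$ the eigenvalues $m$ and $1-m$ differ by $b>1$, so $m$ is smooth there. Let $e_1,e_2$ be corresponding unit eigenvectors, and write
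\[
y=y_1e_1+y_2e_2,\qquad \bar y=-y_1e_1+y_2e_2 .
\]
The function \eqref{Z} is $Z=g(m)-\phi$, where $g(m)=\frac1{2m}+\log(-m)$.

\begin{lemma}\label{key}
On $U$ we have
\[
\LL_\omega Z\ge\frac16|y|^2-\frac45|DZ|^2,
\]
and on $U\cap\partial O$ we have $\partial_NZ\le0$.
\end{lemma}

\begin{proof}
We begin with $\phi$. Since $D\log w=My$, we have $D\phi=\frac b2\bar y$. From $\LL w=w$,
\[
\lap\log w=1+y\cdot My-|My|^2=1+m(1-m)|y|^2 .
\]
In the plane $\lap(|y|^2/4)=1$, and therefore
\begin{equation}\label{Lphi}
\LL_\omega\phi=\Big(m(1-m)+\frac{b^2}2\Big)|y|^2 .
\end{equation}

Next we consider $m$. Fix a point of $U$ and use $e_1,e_2$ as coordinate directions. The symmetry of $D^3F$ gives
\begin{align*}
\partial_1M_{12}&=w^{-1}\partial_2A_{11}=\partial_2m+m(1-m)y_2,\\
\partial_2M_{12}&=w^{-1}\partial_1A_{22}=-\partial_1m+m(1-m)y_1 .
\end{align*}
By $\LL_\omega M=0$ and the formula for the second derivative of a simple eigenvalue,
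\begin{equation}\label{Lm}
\LL_\omega m=-\frac2b\,|DM_{12}|^2=-\frac2b\,\big|Dm+m(1-m)\bar y\big|^2 .
\end{equation}

We have $g'=-b/(2m^2)$ and $g''=(1-m)/m^3$. Put $V=Dm+m^2\bar y$. Then
\begin{equation}\label{DZ}
DZ=-\frac b{2m^2}\,V,
\end{equation}
and \eqref{Lphi}, \eqref{Lm} yield
\begin{align*}
\LL_\omega Z&=\frac{|V+mb\,\bar y|^2}{m^2}+\frac{1-m}{m^3}\,|V-m^2\bar y|^2-\Big(m(1-m)+\frac{b^2}2\Big)|y|^2\\
&=\frac{|V|^2}{m^3}-2V\cdot\bar y+\frac{b^2}2|y|^2 .
\end{align*}
Let $\theta=2|m|/b\in(0,1)$, so that $1/b=1-\theta$. By \eqref{DZ},
\[
\frac{|V|^2}{|m|^3}=2\theta(1-\theta)|DZ|^2,\qquad
2|V||y|=\theta^2|DZ|\,b|y|\le\frac34\theta^2|DZ|^2+\frac{b^2}3|y|^2 .
\]
Since $2\theta-\frac54\theta^2\le\frac45$ and $b>1$, the first claim follows.

At a point of $U\cap\partial O$ the negative eigenvalue of $A$ is either $\kappa$ or $a$. By \eqref{id1},
\[
\partial_NM_{\xi\xi}=-\kappa^2/w,\qquad\partial_NM_{NN}=\kappa^2/w .
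\]
If $\kappa<0$, then $\kappa=mw$ and $\bar y\cdot N=y\cdot N=w$. Hence
\[
V\cdot N=-m^2w+m^2w=0 .
\]
If $a<0$, then $\kappa=(1-m)w$ and $\bar y\cdot N=-w$. Hence
\[
V\cdot N=(1-m)^2w-m^2w=bw>0 .
\]
In both cases $\partial_NZ\le0$ by \eqref{DZ}.
\end{proof}

\begin{lemma}\label{concave}
The set $U$ is empty.
\end{lemma}

\begin{proof}
Let $E=e^Z$ on $U$ and $E=0$ elsewhere. The function $e^{g(m)}=|m|e^{1/(2m)}$ vanishes to infinite order as $m\uparrow0$, and $m$ is smooth near $\{m=0\}$. So $E$ is smooth on $\closure O$. Also
\begin{equation}\label{decay}
\omega E\le|m|\,w\,e^{-|y|^2/4}\le|A|\,e^{-|y|^2/4}.
\end{equation}
By Lemma \ref{key}, $\partial_NE\le0$ on $\partial O$, and
\[
\LL_\omega E\ge\Big(\frac16|y|^2+\frac15|DZ|^2\Big)E\quad\text{on }U.
\]
Multiply by $\eta^2\omega$, where $\eta\in C^\infty_0(\R^2)$, and integrate by parts:
\begin{align*}
\int_U\Big(\frac16|y|^2+\frac15|DZ|^2\Big)\eta^2\omega E
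&\le-2\int_U\eta\,\omega E\,D\eta\cdot DZ\\
&\le\int_U\Big(\frac15\eta^2|DZ|^2+5|D\eta|^2\Big)\omega E .
\end{align*}
Take $\eta=1$ on $B_r$ and $|D\eta|\le1$, and let $r\to\infty$. By \eqref{decay} we obtain $\int_U|y|^2\omega E=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{profiles}]
We now know that $A\ge0$. Thus $O$ is connected and its boundary has non-negative curvature, so $O$ is convex and $F$ is concave. If $O$ is bounded, we apply Lemma \ref{strict} to the solution $\si F(x/\si)$ and obtain case (3).

Suppose that $O$ contains a ray, with direction $e$. Since $F$ is concave and positive, $F_e\ge0$. We have $\LL F_e=0$ and $\partial_NF_e=aF_e$, while $\LL w=w$ and $\partial_Nw=aw$. These functions and their gradients grow at most linearly. Green's formula gives
\[
\int_OwF_e\,e^{-|y|^2/2}=0 .
\]
Hence $F_e\equiv0$, and $F$ depends on one variable, which we again call $y$. For the same reason its positive interval contains no ray.

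By \eqref{eqs}, $w'=yw$, so $w=ce^{y^2/2}$ with $c>0$. By the boundary conditions the interval is $(-\al,\beta)$, where
\[
\al=ce^{\al^2/2},\qquad\beta=ce^{\beta^2/2},\qquad\int_{-\al}^\beta w=2 .
\]
It is known that $\al=\beta$ (see \cite{GHV,LMZ}), and here is a short proof. Suppose $\al<\beta$. Then $\beta^2-\al^2=2\log(\beta/\al)<\beta/\al-\al/\beta$, so $\al\beta<1$ and $\al<1$. Consequently
\[
\int_{-\al}^0w\le c\al e^{1/2}<\frac{2c}\beta,\qquad
\int_0^\beta w\le c\int_0^\beta e^{\beta y/2}\,dy=2-\frac{2c}\beta,
\]
a contradiction. Thus $F$ is even. It is a multiple of the even function $Y$ with $Y(0)=1$ and $Y''=-e^{y^2/2}$. The number $R=\al=\beta$ is the first zero of $Y$, and the multiple is fixed by $F'(R)=-1$. Finally $R\le\sqrt2$ because $Y\le1-y^2/2$, and $R\ge1$ because $2=\int w\le2R^2$.
\end{proof}

\section{Barriers and Pinching}\label{s-pinching}
The free-boundary moves at a speed comparable to the inverse of the height of $f$. The next two lemmas make this precise.

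\begin{lemma}\label{clearing}
Let $h>0$ and $\ell\ge8h$. Suppose that $f(\cdot,t_0)=0$ on $B_{12h}(z)$ and $f(\cdot,t_0)\le h$ on $B_{\ell+4h}(z)$. If $t_1=t_0+8h\ell<T$, then $\Om_{t_1}$ does not meet $\closure{B_\ell(z)}$.
\end{lemma}

\begin{proof}
Let
\[
\rho=8h+\frac{t-t_0}{8h},\qquad \Phi=2h\big(1-e^{-(|x-z|-\rho)/4h}\big).
\]
Then $\Phi>h$ where $|x-z|\ge\rho+4h$, and $|D\Phi|=1/2$ where $\Phi=0$. Where $\Phi>0$,
\[
\Phi_t-\lap\Phi=|D\Phi|\Big(\frac1{8h}-\frac1{|x-z|}\Big)>0 .
\]
We claim that $f<\Phi$ on $\closure{\Om_t}\cap\closure{B_{\ell+4h}(z)}$ as long as $\rho\le\ell$. This holds at the time $t_0$ and on the outer circle. A first contact in $\Om_t$ contradicts the last inequality. A first contact on $\partial\Om_t$ requires $|D\Phi|\ge|Df|=1$, which is false. This proves the claim. Since $\rho$ reaches $\ell$ before the time $t_1$, the lemma follows.
\end{proof}

Taking $h=\max f_0$, $z$ far from $\Om_0$ and $\ell$ large, we see that $T$ is finite.

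\begin{lemma}\label{survival}
Let $0<H\le r$, and suppose that $f(\cdot,t_0)\ge H$ on $B_r(z)$. Then $f(z,t)\ge H/4$ for all $t<T$ with $t_0\le t\le t_0+Hr/32$.
\end{lemma}

\begin{proof}
Let
\[
\rho^2=r^2-\frac{24r}H(t-t_0),\qquad\psi=\frac{\rho^2-|x-z|^2}{2r},\qquad \Phi=\frac H2\big(1-e^{-8\psi/H}\big).
\]
On the given time interval $r/2\le\rho\le r$. On $\partial B_\rho(z)$ we have $\Phi=0$ and $|D\Phi|\ge2$. In $B_\rho(z)$,
\[
\Phi_t-\lap\Phi\le4e^{-8\psi/H}\Big(-\frac{12}H+\frac8H+\frac2r\Big)<0 .
\]
Initially $f>\Phi$ on $\closure{B_\rho(z)}$. A first contact in the open disk is impossible. A first contact on its boundary lies on $\partial\Om_t$ and requires $|D\Phi|\le1$. So $f(z,t)>\Phi(z,t)\ge\frac H2(1-e^{-1})$.
\end{proof}

\begin{corollary}\label{pinch}
Suppose that at a time $t_0$ the hypotheses on $f(\cdot,t_0)$ in Lemma \ref{clearing} hold with $z,h,\ell$, and those in Lemma \ref{survival} hold with $H,r$ at two points $z_\pm$. Suppose that $z_+$ and $z_-$ lie in different components of $\Om_{t_0}\setminus\closure{B_\ell(z)}$, and that $Hr>256\,h\ell$. Then the solution does not vanish.
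\end{corollary}

\begin{proof}
Let $t_1=t_0+8h\ell$. If $t_1<T$, then $\Om_{t_1}$ is a connected subset of $\Om_{t_0}\setminus\closure{B_\ell(z)}$ containing $z_+$ and $z_-$, which is impossible. So $T\le t_1$, and $f(z_\pm,t)\ge H/4$ for all $t<T$.
\end{proof}

\section{Blow-up of Type I Solutions}\label{s-blowup}
In this section and the next we assume that
\begin{equation}\label{standing}
\text{$f$ is of Type I, and $f(\cdot,t)$ is not strictly concave for any $t<T$.}
\end{equation}
The convergence to profiles at a fixed point is proved in \cite{LMZ}. We need smooth convergence and moving base points, so we give the argument.

By \eqref{typeI} and Lemma \ref{identities}, a boundary trajectory $X(p,\cdot)$ has length at most $C_0\si(t)$ on $[t,T)$. Hence $X(\cdot,t)$ converges uniformly, and the image $\Gamma$ of the limit is compact. By Lemma \ref{rece}, $\Gamma\subset\Om_t$ for every $t<T$. Each point of $\partial\Om_t$ is within $C_0\si$ of $\Gamma$, and each point of $\Gamma$ is within $C_0\si$ of $\partial\Om_t$.

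For $x\in\Gamma$ let
\[
F^x(y,\tau)=\si^{-1}f(x+\si y,t),\qquad\tau=-\log\si .
\]
Then $F^x_\tau=\LL F^x+F^x$ in the positive set, and the outward velocity of the free-boundary is $F^x_\tau$. Let $\gamma$ be the standard Gaussian probability measure on $\R^2$, and let
\[
\WW(F)=\int_{\{F>0\}}\big(|DF|^2-F^2+1\big)\,d\gamma .
\]
An integration by parts, in which the two boundary terms cancel, gives Weiss's formula \cite{Weiss}
\begin{equation}\label{weiss}
\frac d{d\tau}\WW(F^x)=-2\int_{\{F^x>0\}}(F^x_\tau)^2\,d\gamma .
\end{equation}
Since $F^x\le L(C_0+|y|)$, the limit $\Theta(x)=\lim_{\tau\to\infty}\WW(F^x(\cdot,\tau))$ is finite. Put $\Theta_*=\gamma(\{|y_1|<R\})$. Since $R\ge1$, we have $1/2<\Theta_*<1$.

\begin{lemma}\label{limits}
Let $K\subset\Gamma$ be a compact set on which $\Theta$ is constant. Let $x_j\in K$ and $\tau_j\to\infty$. Then a subsequence of $F^{x_j}(\cdot,\tau_j+\tau)$ converges smoothly, uniformly for bounded $\tau$, to one of the following:
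\begin{enumerate}
\item $(y\cdot e)_+$, in which case $\Theta=1/2$ on $K$;
\item a strip profile, in which case $\Theta=\Theta_*$ on $K$;
\item $|y\cdot e|$, in which case $\Theta=1$ on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subsequence converges smoothly by Lemma \ref{regularity}. By Dini's theorem, $\WW(F^x(\cdot,\tau))\to\Theta$ uniformly on $K$. So by \eqref{weiss} the limit $F$ and the limit arcs do not depend on $\tau$. The free-boundaries meet $\closure{B_{C_0}}$, so every component of the limit domain is bounded by at least one arc. Near that arc $F>0$, and by the strong maximum principle $F>0$ on the whole component. Hence $F$ solves \eqref{S} up to each arc from its inner side, and $\WW(F)=\Theta$. Multiplying \eqref{S} by $F$ and integrating gives $\Theta=\gamma(\{F>0\})$.

As at the start of section \ref{s-profiles}, each component is either a half-plane with the origin on its boundary, or has $w>0$ up to the boundary. In the latter case $y\cdot N>0$ on all of its arcs, so no two of them meet. The component is then smooth and star-shaped, and it contains the origin. Since the closure of every component contains the origin, there is no other component. Theorem \ref{profiles} applies to it.

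If this component were bounded, then $F$ would be strictly concave. Since $\Om_t$ is connected, $f$ would be strictly concave at the times corresponding to $\tau_j$ for large $j$, contrary to \eqref{standing}. The remaining possibilities are a strip, one half-plane, and two half-planes.
\end{proof}

\begin{lemma}\label{no-double}
There is no $x\in\Gamma$ with $\Theta(x)=1$.
\end{lemma}

\begin{proof}
Suppose there is, and apply Lemma \ref{limits} with $K=\{x\}$. For all $t$ near $T$, the set $\Om_t\cap B_\si(x)$ has exactly two components, each close to a half-disk. One of them contains $x$; call the other $P_t$. If $t'>t$ and $\si(t')\ge\si(t)/2$, then the two components at the time $t'$ lie in different components at the time $t$. Hence $P_{t'}\subset P_t$. By iteration this holds for all $t'\in(t,T)$, and so $x\in\closure{P_t}$. But $x$ is an interior point of the other component.
\end{proof}

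We call $x\in\Gamma$ a \emph{flat point} if $\Theta(x)=1/2$ and a \emph{neck point} if $\Theta(x)=\Theta_*$. Every point of $\Gamma$ is of one of these two kinds.

\begin{lemma}\label{neck}
There is a neck point.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{limits} applies with $K=\Gamma$, and all limits are of the form $(y\cdot e)_+$. So for each $k$, $\si|D^2f|\to0$ uniformly within distance $k\si$ of $\partial\Om_t$. At the other points of $\Om_t$, interior estimates and Lemma \ref{rece} give $\si|D^2f|\le CL/k$ for $t$ near $T$. It follows that $\si(t)\La(t)\to0$, contrary to Lemma \ref{rate}.
\end{proof}

\section{Type I Necks Pinch}\label{s-alternative}
We keep the assumption \eqref{standing} and fix a neck point $x_0$. The aim of this section is to show that the solution survives on both sides of the neck.

For $t$ near $T$, the set $\Om_t\cap\partial B_{2\si}(x_0)$ consists of two cross-cuts of the Jordan domain $\Om_t$. Hence $\Om_t\setminus\closure{B_{2\si}(x_0)}$ has exactly two components $U_t^+$ and $U_t^-$. We label them so that the two cross-cuts vary continuously with $t$. If $t'>t$ and $\si(t')\ge\si(t)/2$, then $\Om_{t'}\setminus\closure{B_{2\si(t)}(x_0)}$ also has two components. One lies in $U_t^+\cap U_{t'}^+$ and the other in $U_t^-\cap U_{t'}^-$. By iteration,
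\[
U_t^\pm\cap\Om_{t'}\subset U_{t'}^\pm\qquad\text{for all }t'\in(t,T).
\]
Therefore the sets $\Gamma^\pm=\bigcup_t(\Gamma\cap U_t^\pm)$ are disjoint and relatively open in $\Gamma$, and their union is $\Gamma\setminus\{x_0\}$.

\begin{lemma}\label{two-sides}
Each of $\Gamma^+$ and $\Gamma^-$ contains a flat point.
\end{lemma}

\begin{proof}
Suppose that $\Gamma^+$ contains none. Then $K=\Gamma^+\cup\{x_0\}=\Gamma\setminus\Gamma^-$ is a compact set of neck points.

Let $J_t=\partial\Om_t\cap\closure{U_t^+}$. This is an arc whose endpoints lie on opposite sides of the neck at $x_0$. The trajectory starting at a point of $J_t$ stays in $\closure{\Om_t}$. It either meets $\closure{B_{2\si}(x_0)}$ or ends in $\Gamma^+$. Hence $J_t$ lies within $(C_0+2)\si$ of $K$.

For $p\in\partial\Om_t$, let $p^*$ be the first point at which the inward normal ray from $p$ meets $\partial\Om_t$ again. By Lemma \ref{limits}, the solution rescaled at any point of $K$ is close to a strip profile, uniformly as $t\to T$. So for $t$ near $T$ the following holds for all $p$ within $(C_0+3)\si$ of $K$: we have $|p-p^*|\ge\si$, and $p\mapsto p^*$ is a local diffeomorphism which reverses the orientation of $\partial\Om_t$.

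Let $p_0$ be an endpoint of $J_t$. Then $p_0^*$ is at distance $o(\si)$ along $\partial\Om_t$ from the other endpoint. Move $p$ along $\partial\Om_t$ from $p_0$ to $p_0^*$, in the direction of $J_t$. Then $p^*$ starts from $p_0^*$ and moves along the same arc in the opposite direction. The two points must meet, which contradicts $|p-p^*|\ge\si$.
\end{proof}

\begin{lemma}\label{robust}
Under \eqref{standing}, no solution whose datum is sufficiently close to $f_0$ vanishes.
\end{lemma}

\begin{proof}
Let $x_\pm\in\Gamma^\pm$ be flat points, and fix $t_0$ so close to $T$ that the following holds, with $\si=\si(t_0)$. The solution rescaled at $x_\pm$ is close on $B_{1000}$ to $(y\cdot e_\pm)_+$, and the solution rescaled at $x_0$ is close on $B_{1000}$ to the profile of a strip $\{|y\cdot e|<R\}$. The three disks of radius $1000\si$ about $x_0,x_+,x_-$ are disjoint, and $x_\pm\in U_{t_0}^\pm$.

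Put
\[
z=x_0+27\si e,\quad h=2\si,\quad\ell=30\si,\qquad z_\pm=x_\pm+500\si e_\pm,\quad H=r=200\si .
\]
The strip profile has half-width and height at most $\sqrt2$. So $\closure{B_{12h}(z)}$ does not meet $\closure{\Om_{t_0}}$, and $f<h$ on $\closure{B_{\ell+4h}(z)}$. Also $f>H$ on $\closure{B_r(z_\pm)}$. We have $z_\pm\in U_{t_0}^\pm$ and $\closure{B_{2\si}(x_0)}\subset B_\ell(z)$, so $z_+$ and $z_-$ lie in different components of $\Om_{t_0}\setminus\closure{B_\ell(z)}$. Finally $Hr>256\,h\ell$.

All these properties persist under $C^2$-small perturbations of $f(\cdot,t_0)$. The lemma follows from Lemma \ref{short-time} and Corollary \ref{pinch}.
\end{proof}

\section{Speed of the Free-Boundary}\label{s-speed}
We now drop \eqref{standing} and show that the second derivatives cannot blow up faster than the speed.

\begin{lemma}\label{hessian-speed}
There is a constant $C$, depending on $f$, such that for $t\in[T/2,T)$
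\[
\La(t)\le C\sup_{t'\le t}\,\max_{\closure{\Om_{t'}}}w .
\]
Consequently every solution of Type II satisfies \eqref{speed}.
\end{lemma}

\begin{proof}
If the estimate fails, there are $t_j\to T$ and $x_j\in\closure{\Om_{t_j}}$ such that
\[
|D^2f(x_j,t_j)|=\La(t_j)=:\La_j\to\infty,\qquad \La_j^{-1}\sup_{t\le t_j}\,\max w\to0 .
\]
By interior estimates, $\dist(x_j,\partial\Om_{t_j})\le C/\La_j$. Let $G_j^t(y)=\La_jf(x_j+y/\La_j,t)$. By Lemma \ref{regularity}, a subsequence of $G_j^{t_j}$ converges smoothly to a function $G$. There is a component $O$ of $\{G>0\}$ on which $G$ is harmonic and not affine, with $|DG|=1$ on its arcs and $|DG|\le L$.

We first construct a positive solution of the linearized problem on $O$. Fix $y_0\in O$ and $\de>0$. Since $f(\cdot,T/2)$ has a positive lower bound on $\Om_{3T/4}$, we have $G_j^{T/2}(y_0)\to\infty$. So for large $j$ there is $s_j\in(T/2,t_j)$ with $G_j^{s_j}(y_0)=G(y_0)+\de$. A subsequence of $G_j^{s_j}$ converges to a function $G^\de\ge G$ with the same derivative bounds, which is harmonic in its positive set and has $|DG^\de|=1$ on its arcs. As $\de\to0$, Harnack's inequality gives $G^\de\to G$ on $O$. By the derivative bounds and the collars, each compact piece of an arc of $O$ is a smooth limit of arcs of $G^\de$ with the same orientation.

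Near such a piece, use the variables of \eqref{hodograph}. The transforms of $G$ and $G^\de$ are ordered, and their difference solves a linear elliptic equation with a homogeneous oblique boundary condition. Harnack's inequality, in the interior and at an oblique boundary, and the Schauder estimates show that $(G^\de-G)/\de$ converges along a sequence to a harmonic function $\varphi$. It is smooth and positive up to each arc of $O$. The arcs move outward by $\de\varphi+o(\de)$, so linearizing $|DG^\de|=1$ gives $\partial_N\varphi=a\varphi$, where $a=-G_{NN}$.

Each derivative $G_e$ is harmonic and satisfies the same boundary condition. We conclude by the Liouville argument of Berestycki, Caffarelli and Nirenberg \cite{BCN}. The quotient $q=G_e/\varphi$ satisfies $\divg(\varphi^2Dq)=0$ and $\partial_Nq=0$. Hence
\[
\int_O\eta^2\varphi^2|Dq|^2\le4\int_OG_e^2\,|D\eta|^2\le4L^2\int_{\R^2}|D\eta|^2
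\]
for all $\eta\in C_0^\infty(\R^2)$. Logarithmic cut-off functions show that $q$ is constant. Thus $DG$ has a fixed direction on $O$. Being harmonic, $G$ is affine there, a contradiction.

For the last statement, suppose that \eqref{speed} fails. Then $w\le C/\si$ on the free-boundary. The maximum principle gives the same bound in $\Om_t$, and so $\La\le C/\si$.
\end{proof}

\section{Existence of Type II Solutions}\label{s-existence}
It remains to produce a path of initial data and to locate its threshold.

\begin{lemma}\label{path}
There is a continuous path of admissible data such that the solution vanishes at one end of the path and does not vanish at the other.
\end{lemma}

\begin{proof}
Let $D_1$ be a smooth Jordan domain in the shape of a dumbbell. More precisely, let $D_1$ contain two disks $B_{300}(z_\pm)$, and let there be a point $z\notin\closure{D_1}$ such that $z_+$ and $z_-$ lie in different components of $D_1\setminus\closure{B_1(z)}$. Join a disk $D_0=B_\rho$ to $D_1$ by a smooth isotopy $D_s$, $0\le s\le1$, and let $d_s=\dist(\cdot,\R^2\setminus D_s)$. Put
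\[
\chi(r)=\int_0^{\min(r,1)}e^{-q/(1-q)}\,dq,\qquad f_0^s=\ep\,\chi(d_s/\ep).
\]
The function $\chi$ is smooth on $[0,\infty)$ and constant for $r\ge1$, with $\chi'(0)=1$ and $\chi''\le-\chi'$. If $\ep$ is small, then for all $s$ the function $d_s$ is smooth on $\closure{D_s}\cap\{d_s\le2\ep\}$, and $\lap d_s\le1/\ep$ there. Thus $f_0^s$ is a continuous path of admissible data.

For small $\ep$, Corollary \ref{pinch} applies to $f_0^1$ with $t_0=0$, $h=H=\ep\chi(1)$, $\ell=1$ and $r=299$. So its solution does not vanish.

The admissible data on a fixed domain form a convex set. We can therefore prolong the path from $f_0^0$ to $(\rho^2-|x|^2)_+/2\rho$. This datum is strictly concave, so its solution vanishes by Lemma \ref{vanish}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f_0^s$, $0\le s\le1$, be any path with the property in Lemma \ref{path}, and let $\mathcal V$ be the set of $s$ for which the solution vanishes. Since $\mathcal V$ is neither empty nor all of $[0,1]$, it has a relative boundary point $s_*$. Let $f$ be the solution with datum $f_0^{s_*}$.

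Suppose that $f(\cdot,t)$ is strictly concave for some $t<T$. By Lemma \ref{short-time} the same is true for all $s$ near $s_*$. By Lemma \ref{vanish}, $s_*$ is then an interior point of $\mathcal V$, which is false. So $f$ is never strictly concave.

If $f$ were of Type I, it would satisfy \eqref{standing}. By Lemma \ref{robust}, a neighborhood of $s_*$ would be disjoint from $\mathcal V$, which is also false. Hence $f$ is of Type II, and \eqref{speed} follows from Lemma \ref{hessian-speed}.
\end{proof}

\end{document}
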